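\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\es}{O(e^{-cp})}

\begin{document}

\title[Level sets of low energy nodal solutions]{A level set proof of the sharp
estimates for low energy nodal solutions of the planar Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be sign-changing solutions of
\[
-\Delta u_p=|u_p|^{p-1}u_p\quad\text{in }\Omega,\qquad
u_p=0\quad\text{on }\partial\Omega,
\]
in a smooth bounded planar domain, with $p\int_\Omega|u_p|^{p+1}\to16\pi e$ as
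$p\to\infty$. Chen, Cheng and Zhao expanded $\|u_p^\pm\|_\infty$ to order $1/p$
and deduced that $p(\|u_p^+\|_\infty-\|u_p^-\|_\infty)=O(1)$, which settled a
conjecture of Grossi, Grumiau and Pacella. We give a short self-contained proof
of both results, with a slightly smaller remainder. It uses the isoperimetric
inequality, the Pohozaev identity and Green's formula, and needs no blow-up
analysis.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. We are concerned with the
behavior as $p\to\infty$ of solutions of the Lane--Emden problem
\begin{equation}\label{P}\tag{$\mathcal P_p$}
\begin{cases}
-\Delta u_p=|u_p|^{p-1}u_p&\text{in }\Omega,\\
u_p=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
whose energy functional is
\[
J_p(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega|u|^{p+1}.
\]
Positive solutions are well understood. Those of least energy concentrate at one
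point and satisfy $p\int_\Omega u_p^{p+1}\to8\pi e$ and
$\|u_p\|_\infty\to\sqrt e$; see \cite{RW1,RW2,AG}. For positive solutions with
several peaks, see \cite{DIP,DGIP,T,GILY}.

A solution is \emph{nodal} if neither $u_p^+=\max\{u_p,0\}$ nor
$u_p^-=\min\{u_p,0\}$ vanishes identically. Following Grossi, Grumiau and Pacella
\cite{GGP1}, we speak of \emph{low energy nodal solutions} when
\begin{equation}\label{A}\tag{A}
\lim_{p\to\infty}p\int_\Omega|u_p|^{p+1}=16\pi e.
\end{equation}
By \cite{GGP1}, this class contains the nodal solutions of least energy. Let
$x_p^+$ be any maximum point and $x_p^-$ any minimum point of $u_p$. Write the
Dirichlet Green function of $-\Delta$ in $\Omega$ and the Robin function as
\[
G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y),\qquad R(x)=H(x,x).
\]
On $\mathcal M=\{(\xi_1,\xi_2)\in\Omega^2:\xi_1\ne\xi_2\}$ put
\[
\Psi_i(\xi_1,\xi_2)=G(\xi_1,\xi_2)-R(\xi_i),\qquad\Psi=\Psi_1+\Psi_2.
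\]
The question considered here arose from the following result, which we quote for
context only.

\begin{theoremA}[\cite{GGP1}, as formulated in \cite{CCZ}]
Suppose that a family of low energy nodal solutions satisfies
\begin{equation}\label{B}\tag{B}
p\big(\|u_p^+\|_\infty-\|u_p^-\|_\infty\big)=O(1).
\end{equation}
Then $\|u_p^\pm\|_\infty\to\sqrt e$. Along a subsequence, $pu_p$ converges away
from $x^\pm$ to $8\pi\sqrt e\,(G(\cdot,x^+)-G(\cdot,x^-))$, where $(x^+,x^-)$ is
a critical point of $\Psi$.
\end{theoremA}

It was conjectured in \cite{GGP1,GGP2} that least energy nodal solutions always
satisfy \eqref{B}. Chen, Cheng and Zhao \cite[Theorems 1.2 and 1.3]{CCZ} proved
this for the whole low energy class by expanding both extrema. Our purpose is to
give a simpler proof of their two theorems.

\begin{theorem}\label{main}
Every family of low energy nodal solutions of \eqref{P} satisfies \eqref{B}.
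\end{theorem}

\begin{theorem}\label{sharp}
For every family of low energy nodal solutions of \eqref{P}, the pair
$x_p^*=(x_p^+,x_p^-)$ stays in a compact subset of $\mathcal M$ as $p\to\infty$,
and
\begin{align*}
u_p(x_p^+)&=\sqrt e\Big(1-\frac{\log p}p
 +\frac{4\pi\Psi_1(x_p^*)+3\log2+2}p\Big)+O\Big(\frac{\log^2p}{p^2}\Big),\\
u_p(x_p^-)&=-\sqrt e\Big(1-\frac{\log p}p
 +\frac{4\pi\Psi_2(x_p^*)+3\log2+2}p\Big)+O\Big(\frac{\log^2p}{p^2}\Big).
\end{align*}
\end{theorem}

The remainder in \cite{CCZ} is $O(p^{-2+\delta})$ for each small $\delta>0$. We
also recover the energy expansion \cite[Corollary 1.5]{CCZ}.

\begin{corollary}\label{energy}
For every family of low energy nodal solutions of \eqref{P},
\[
J_p(u_p)=\frac{8\pi e}p+\frac{8\pi e}{p^2}
\big(-2\log p+6\log2-3+4\pi\Psi(x_p^*)\big)+O\Big(\frac{\log^2p}{p^3}\Big).
\]
\end{corollary}

\begin{remark}
The proof in \cite{CCZ} starts from the blow-up analysis of \cite{CCZ0}, which
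separates the peaks and shows that each converges, after rescaling, to a Liouville
bubble. It then establishes a pointwise decay estimate as in \cite{DIP}. Finally
it uses two successive weighted estimates for the corrections to the bubble, taken
from \cite{GILY}, which depend on the kernel of the linearized Liouville operator.
None of these steps is used below. They do yield pointwise information that we do
not recover, and we do not treat the separate non-degeneracy theorem of
\cite{CCZ}. More recently, the expansions of \cite{CCZ} were used in \cite{CLZ} to
prove uniqueness up to rotation in the disk, and limiting relations between peak
values at higher energies were obtained in \cite{WWWZ} by a bubble tree analysis.
\end{remark}

\begin{remark}
We compute the area of $\{u_p>t\}$ in two ways. The isoperimetric inequality gives
a differential inequality for this area, whose total deficit is
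\[
\Big(\int_\Omega(u_p^+)^p\Big)^2-\frac{8\pi}{p+1}\int_\Omega(u_p^+)^{p+1}\ge0.
\]
By the Pohozaev identity the deficit is exponentially small in $p$. Near the top
level the inequality is therefore an ordinary differential equation, up to a
negligible error, and it expresses the area through $\|u_p^+\|_\infty$. Green's
formula expresses the same area through $G$ and $R$. Equating the two expressions
proves the theorems.

The tools are classical. The displayed inequality is of Payne--Rayner type
\cite{PR,CR}. Level set arguments of this kind were developed for the Liouville
equation by Bandle \cite{Ba}, and were used by Ren and Wei \cite{RW1,RW2} to bound
least energy solutions of \eqref{P}. Forcing equality in the isoperimetric
inequality by means of the Pohozaev identity is the idea of Lions' proof of radial
symmetry \cite{L}; see also \cite{KP,CK}. We use it in a quantitative form. The
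lower energy bound $8\pi e$, reproved in Lemma \ref{limits}, is due to Ren and
Wei. The shifted center in Lemma \ref{deficit} is a variant of the argument in
\cite[Section 3]{DIP}.
\end{remark}

Section \ref{s2} contains the level set inequalities, which hold for every
solution. In Section \ref{s3} we locate the level sets of low energy solutions and
estimate the deficit. The results above are proved in Section \ref{s4}.

\medskip
\noindent\textbf{Notation.} We write $u=u_p$ and
\[
M_\pm=\|u^\pm\|_\infty,\qquad m_\pm=\int_\Omega|u^\pm|^p,\qquad
E_\pm=\int_\Omega|u^\pm|^{p+1}.
\]
The constants $C,c>0$ may change from line to line. They may depend on the family
and on levels or radii that have been fixed, but not on $p$. The open disk of
center $x$ and radius $r$ is $B(x,r)$.

\section{Preliminaries}\label{s2}

Solutions of \eqref{P} belong to $C^2(\overline\Omega)$ and are smooth where they
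do not vanish. We use the following standard properties of the Green function. The
function $H$ is smooth in $\Omega\times\Omega$. Off the diagonal, $G$ is smooth on
$\overline\Omega\times\overline\Omega$, vanishes when either argument is on
$\partial\Omega$, and satisfies
\begin{equation}\label{green}
0\le G(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|},\qquad
|\nabla_xG(x,y)|\le\frac C{|x-y|}.
\end{equation}
For a Lipschitz domain $\omega\subset\Omega$ with outer normal $\nu$ and any
$y\in\R^2$, the Pohozaev identity reads
\begin{equation}\label{poh}
\frac2{p+1}\int_\omega|u|^{p+1}
=\int_{\partial\omega}\Big[\langle x-y,\nabla u\rangle\,\partial_\nu u
+\langle x-y,\nu\rangle\Big(\frac{|u|^{p+1}}{p+1}-\frac{|\nabla u|^2}2\Big)\Big].
\end{equation}

Let $\tau\ge0$, let $V$ be a nonempty union of components of $\{u>\tau\}$, and let
$M=\max_Vu$. For $\tau<t\le M$ set
\[
V_t=V\cap\{u>t\},\qquad\mu(t)=|V_t|,\qquad m(t)=\int_{V_t}u^p,
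\]
and let $\ell(t)$ be the length of $V\cap\{u=t\}$.

\begin{lemma}
The function $\mu$ is absolutely continuous, and
\begin{equation}\label{iso}
4\pi\mu(t)\le\ell(t)^2\le-m(t)\mu'(t)\qquad\text{for a.e. }t\in(\tau,M).
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $u$ vanishes a.e.\ on $\{\nabla u=0\}$, whereas $\Delta u<0$ in
$V$. Hence $\nabla u\ne0$ a.e.\ in $V$. By the coarea formula and Sard's theorem,
$\mu$ is absolutely continuous with
$-\mu'(t)=\int_{\partial V_t}|\nabla u|^{-1}$ a.e. At a regular value $t$, the
divergence theorem gives $m(t)=\int_{\partial V_t}|\nabla u|$. So the second
inequality is Cauchy--Schwarz. The first is the isoperimetric inequality.
\end{proof}

To integrate \eqref{iso}, write $t=Me^{-s/p}$ with $s\ge0$, and define
\begin{gather*}
a(s)=\frac p{8\pi M}\,m(t),\qquad b(s)=\frac p{8\pi M}\int_{V_t}(u^p-t^p),\\
D(s)=a(s)^2-\int_0^se^{-\sigma/p}\,b'(\sigma)\,d\sigma.
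\end{gather*}
All three functions vanish at $s=0$. Since $t^p=M^pe^{-s}$, we have
\begin{equation}\label{ab}
b'(s)=\frac{pM^{p-1}}{8\pi}\,e^{-s}\mu(t),\qquad a=b+b'.
\end{equation}
It follows that $a'=b'\frac d{ds}\log\mu(t)$. Inserting this into
$D'=2aa'-e^{-s/p}b'$ gives
\begin{equation}\label{logmu}
\frac d{ds}\log\mu(t)=\frac{e^{-s/p}}{2a}+\frac{D'}{2ab'}.
\end{equation}
By \eqref{iso} the left side is at least $4\pi t/(p\,m(t))=e^{-s/p}/(2a)$. Thus
\emph{the deficit $D$ is nondecreasing}, and in particular nonnegative.

\begin{lemma}\label{ode}
Let $q(s)=1-e^{-s/2}$. Both $a(s)$ and $\sqrt{b(s)}$ lie between $e^{-s/p}q(s)$
and $q(s)+\sqrt{D(s)}$. In particular,
\begin{equation}\label{mass}
p\int_Vu^p\ge8\pi t\big(1-(t/M)^{p/2}\big)\qquad\text{for }\tau<t<M.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$ and put $\kappa=e^{-s/(2p)}$, $\delta=\sqrt{D(s)}$, $y=\sqrt b$ and
$z=\sqrt{b+\delta^2}$. On $(0,s]$ we have $0\le D\le\delta^2$, so the definition
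of $D$ gives
\[
\kappa y\le a=b+b'\le z.
\]
Dividing by $y$ and by $z\ge\delta$, respectively, we find
\[
2y'+y\ge\kappa,\qquad2z'+z\le1+\delta.
\]
As $y(0)=0$ and $z(0)=\delta$, integration yields
$\kappa q\le y\le z\le q+\delta$, and then $\kappa^2q\le a\le q+\delta$. The lower
bound for $a$ implies \eqref{mass}.
\end{proof}

\section{Level sets of the low energy nodal solutions}\label{s3}

From now on $u=u_p$ is a family of nodal solutions satisfying \eqref{A}, and $p$
is large. The family $-u$ has the same properties, so whatever we prove for $u^+$
has a counterpart for $u^-$. The symbols $\mu,m,\ell,a,b,D$ now refer to
$V=\{u>0\}$.

Integrate \eqref{iso}, and use either $m\le m_+$ or Cauchy--Schwarz together with
$\int_0^{M_+}m=E_+$. This gives
\begin{equation}\label{area}
\log\frac{|\Omega|}{\mu(t)}\ge\int_0^t\frac{4\pi}{m}
\ge\max\Big\{\frac{4\pi t}{m_+},\frac{4\pi t^2}{E_+}\Big\},\qquad0<t<M_+.
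\end{equation}

\begin{lemma}\label{limits}
We have $pE_\pm\to8\pi e$, $pm_\pm\to8\pi\sqrt e$ and $M_\pm\to\sqrt e$. For each
fixed $t\in(0,\sqrt e)$,
\begin{equation}\label{low}
\int_{\{|u|\le t\}}|u|^p=\es.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=pE_+/(8\pi)$ and $\phi(t)=te^{-t^2/(2\lambda)}$. The function $\phi$
increases on $(0,\sqrt\lambda)$ to its maximum $\sqrt{\lambda/e}$, and
$\int_0^\infty\phi=\lambda$. By \eqref{area},
$\mu(t)\le|\Omega|e^{-pt^2/(2\lambda)}$, so
\[
\frac{8\pi\lambda}p=(p+1)\int_0^{M_+}t^p\mu(t)\,dt
\le(p+1)|\Omega|\int_0^\infty\phi^p
\le(p+1)|\Omega|\,\lambda\Big(\frac\lambda e\Big)^{\frac{p-1}2}.
\]
Hence $\liminf\lambda\ge e$. The same holds for $u^-$, and \eqref{A} forces
$pE_\pm\to8\pi e$.

For fixed $t<\sqrt e$ we now have $\phi(t)\to te^{-t^2/(2e)}<1$, and \eqref{low}
follows from
\[
\int_\Omega\min\{u^+,t\}^p=p\int_0^t\tau^{p-1}|\{u>\tau\}|\,d\tau
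\le pt\,|\Omega|\,\phi(t)^{p-1}.
\]
Therefore $m_+\le E_+/t+\es$, and letting $t\uparrow\sqrt e$ we get
$\limsup pm_+\le8\pi\sqrt e$. By \eqref{mass},
$pm_+\ge8\pi\theta(1-\theta^{p/2})M_+$ for every $\theta\in(0,1)$, so
$\limsup M_+\le\sqrt e$. Since $pm_+M_+\ge pE_+\to8\pi e$, both $pm_+$ and $M_+$
converge to these upper bounds.
\end{proof}

\begin{lemma}\label{peak}
Fix $0<\alpha<t<\sqrt e$. For $p$ large,
\[
\{\pm u>t\}\subset B\big(x_p^\pm,e^{-\alpha p/(4\sqrt e)}\big).
\]
\end{lemma}

\begin{proof}
Fix $\alpha<t_1<t_2<t$. By \eqref{iso}, \eqref{area} and Lemma \ref{limits},
\[
\int_{t_1}^{t_2}\ell^2\le m_+\mu(t_1)\le\exp\Big(-\frac{t_1p}{2\sqrt e}+o(p)\Big).
\]
So there is a regular value $\tau\in(t_1,t_2)$ with
$\ell(\tau)<e^{-\alpha p/(4\sqrt e)}$. Let $W$ be the component of $\{u>\tau\}$
containing $x_p^+$. Its outer boundary is a closed curve in $\{u=\tau\}$, so
$\operatorname{diam}W\le\ell(\tau)$. It remains to show that $\{u>t\}\subset W$.

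Applying \eqref{mass} to $W$ at levels close to $\sqrt e$ gives
$p\int_Wu^p\ge8\pi\sqrt e-o(1)$. If another component $W'$ met $\{u>t\}$, then
\eqref{mass} at the level $t_2$ would give $p\int_{W'}u^p\ge8\pi t_2-o(1)$. This
is impossible for large $p$, since $pm_+\to8\pi\sqrt e$.
\end{proof}

Taking $t=1/2$, we see that $|u|^p\le2^{-p}$ outside two disks of radius $\es$
centered at $x_p^\pm$. Green's formula and \eqref{green} therefore give, for each
fixed $r>0$,
\begin{equation}\label{outer}
\nabla u(x)=m_+\nabla_xG(x,x_p^+)-m_-\nabla_xG(x,x_p^-)+\es
\end{equation}
uniformly for $x\in\Omega$ at distance at least $r$ from both $x_p^+$ and $x_p^-$.
This holds wherever the points $x_p^\pm$ lie, because $G$ is smooth up to the
boundary off the diagonal.

\begin{lemma}\label{deficit}
The pair $x_p^*$ stays in a compact subset of $\mathcal M$, and
\begin{equation}\label{PR}
m_\pm^2-\frac{8\pi}{p+1}E_\pm=\es.
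\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x_p^*\to(\xi^+,\xi^-)\notin\mathcal M$ along a sequence. Replacing
$u$ by $-u$ if necessary, we have $\xi^+=\xi^-$ or $\xi^+\in\partial\Omega$. The
function $G(\cdot,\xi^+)-G(\cdot,\xi^-)$ is zero if $\xi^+=\xi^-$, and equals
$-G(\cdot,\xi^-)$ otherwise. In both cases its gradient is bounded near $\xi^+$.
By \eqref{outer} and Lemma \ref{peak}, there is $C$ such that for every small $r$,
once $p$ is large enough,
\[
p|\nabla u|\le C\quad\text{and}\quad|u|\le\tfrac12
\qquad\text{on }\Omega\cap\partial B(\xi^+,r).
\]
Apply \eqref{poh} on $\omega=\Omega\cap B(\xi^+,r)$. If $\xi^+\in\Omega$, take
$y=\xi^+$. If $\xi^+\in\partial\Omega$, take $y=\xi^+ +r\nu(\xi^+)$; then on
$\partial\Omega\cap B(\xi^+,r)$ the integrand is
$\frac12\langle x-y,\nu\rangle|\nabla u|^2\le0$, because
$\langle x-y,\nu\rangle=-r+O(r^2)$. Multiplying by $p^2$ and letting $p\to\infty$,
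we obtain in both cases
\[
16\pi e=\lim\frac{2p^2E_+}{p+1}
\le\liminf\frac{2p^2}{p+1}\int_\omega|u|^{p+1}\le Cr^2.
\]
This is false for small $r$, which proves the first assertion.

Now fix $r$ with $B(x_p^+,2r)\subset\Omega\setminus\{x_p^-\}$ for all large $p$,
and apply \eqref{poh} with $\omega=B(x_p^+,r)$ and $y=x_p^+$. By \eqref{outer},
\[
\nabla u=-\frac{m_+}{2\pi r}\,\nu+\nabla h+\es\qquad\text{on }\partial\omega,
\]
where $h=m_+H(\cdot,x_p^+)-m_-G(\cdot,x_p^-)$ is harmonic near $\overline\omega$.
With Lemma \ref{peak}, the identity becomes
\[
\frac{2E_+}{p+1}=\frac{m_+^2}{4\pi}
-\frac{m_+}{2\pi}\int_{\partial\omega}\partial_\nu h
+r\int_{\partial\omega}\Big((\partial_\nu h)^2-\frac{|\nabla h|^2}2\Big)+\es.
\]
Both integrals vanish, by the divergence theorem and the Pohozaev identity for the
harmonic function $h$. This is \eqref{PR}.
\end{proof}

We can now make the first computation of the area. Put
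\[
\psi_\pm=\frac{m_\mp}{m_\pm}\,G(x_p^+,x_p^-)-R(x_p^\pm).
\]
These quantities are bounded, by Lemmas \ref{limits} and \ref{deficit}.

\begin{proposition}\label{first}
For each fixed $t\in(0,\sqrt e)$,
\[
\log\frac{\mu(t)}\pi+\frac{4\pi t}{m_+}=-4\pi\psi_+ +\es.
\]
\end{proposition}

\begin{proof}
Fix $t<\alpha<t'<\sqrt e$, and put $\rho=e^{-\alpha p/(4\sqrt e)}$ and
$\rho_0=e^{-tp/(8\sqrt e)}$. By Lemma \ref{peak},
$\{\pm u>t'\}\subset B(x_p^\pm,\rho)$ and $\{u>t\}\subset B(x_p^+,\rho_0)$.

Let $x\in B(x_p^+,\rho_0)$. Splitting the integral at $|x-y|=e^{-p}$ and using
\eqref{green}, \eqref{low} and $t'<2$, we have
\[
\int_{\{|u|\le t'\}}G(x,y)|u(y)|^p\,dy
\le Cp\,2^pe^{-2p}+Cp\int_{\{|u|\le t'\}}|u|^p=\es.
\]
In the rest of Green's formula we replace $H(x,y)$ by $R(x_p^+)$ on $\{u>t'\}$,
and $G(x,y)$ by $G(x_p^+,x_p^-)$ on $\{u<-t'\}$, at a cost $O(\rho_0)$. Thus
\[
u(x)=-\frac1{2\pi}\int_{\{u>t'\}}\log|x-y|\,u(y)^p\,dy-m_+\psi_+ +\es.
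\]
Write the last integral as $m(t')\log d(x)$. Then $d(x)$ is a weighted geometric
mean of distances from $x$ to points of $B(x_p^+,\rho)$, so it differs from
$|x-x_p^+|$ by at most $\rho$. Moreover,
\[
u(x)-t=\frac{m(t')}{2\pi}\Big(\log\frac r{d(x)}+\es\Big),\qquad
r:=\exp\Big(-\frac{2\pi(t+m_+\psi_+)}{m(t')}\Big).
\]
By \eqref{low}, $m(t')=m_+ +\es$. Hence $r=\exp(-tp/(4\sqrt e)+o(p))$, and both
$\rho/r$ and $r/\rho_0$ are $\es$. It follows that $\{u>t\}$ lies between two
disks centered at $x_p^+$ with radii $r(1+\es)$. So
$\log(\mu(t)/\pi)=2\log r+\es$, which is the assertion.
\end{proof}

\section{Sharp estimates of the extrema}\label{s4}

As $s\to\infty$, both $a$ and $b$ increase to
\[
a_\infty=\frac{pm_+}{8\pi M_+},
\]
and $a_\infty\to1$ by Lemma \ref{limits}. Returning to the variable $t$ in the
definition of $D$ and using \eqref{PR}, we find a fixed $\eta>0$ such that
\begin{equation}\label{D}
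D(\infty)=\Big(\frac p{8\pi M_+}\Big)^2\Big(m_+^2-\frac{8\pi}{p+1}E_+\Big)
\le e^{-2\eta p}.
\end{equation}
Lemma \ref{ode} therefore gives, uniformly in $s\ge0$,
\begin{equation}\label{core}
|a(s)-q(s)|+|b(s)-q(s)^2|\le C\,\frac{1+s}p.
\end{equation}

For large $s$ we consider $T=a_\infty-b$, which satisfies
$T+T'=a_\infty-a\ge0$. By the definition of $D$,
\[
(a_\infty+a)(T+T')=\int_s^\infty e^{-\sigma/p}\,b'\,d\sigma+D(\infty)-D(s)
\le T+e^{-2\eta p}.
\]
For $s\ge2$ we have $a_\infty+a(s)\ge a_\infty+a(2)\to2-1/e>3/2$, and so
$T'\le-T/3+e^{-2\eta p}$. Consequently, for all $s\ge0$,
\begin{equation}\label{tail}
0\le a_\infty-a(s)\le T(s)\le Ce^{-s/3}+3e^{-2\eta p}.
\end{equation}
Set $L=6\log p$. We shall use \eqref{core} for $s\le L$, and for $s\ge L$ the
following consequence of \eqref{tail}:
\begin{equation}\label{tail2}
\int_L^\infty e^{-s/p}(a_\infty-a)\,ds\le\int_L^\infty e^{-s/p}\,T\,ds=O(1/p).
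\end{equation}

\begin{lemma}\label{three}
We have $p/a_\infty=p+3+O(L^2/p)$.
\end{lemma}

\begin{proof}
The definition of $D$ and an integration by parts give
\[
a_\infty-a_\infty^2+D(\infty)=\int_0^\infty(1-e^{-s/p})\,b'\,ds
=\frac1p\int_0^\infty e^{-s/p}\,T\,ds.
\]
The last integral is bounded, by \eqref{tail}, so $a_\infty=1+O(1/p)$. Then
\eqref{core} shows that $e^{-s/p}T=1-q^2+O(L/p)$ on $[0,L]$. With \eqref{tail2} we
obtain
\[
p\,(a_\infty-a_\infty^2)=\int_0^\infty(1-q^2)\,ds+O(L^2/p)=3+O(L^2/p).
\]
Divide by $a_\infty^2=1+O(1/p)$.
\end{proof}

Here is the second computation of the area.

\begin{proposition}\label{second}
At the fixed level $t_1=e^{\frac12-\eta}$,
\[
\log\frac{\mu(t_1)}\pi+\frac{4\pi t_1}{m_+}
=\log\frac8{pM_+^{p-1}}+\frac{p+3}2+O(L^2/p).
\]
\end{proposition}

\begin{proof}
We integrate \eqref{logmu} from $s=2$ to $s_1=p\log(M_+/t_1)=(\eta+o(1))p$. By
\eqref{core}, $b'(2)=a(2)-b(2)=q(2)/e+O(1/p)$. So by \eqref{ab} the initial value
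is
\begin{equation}\label{i1}
\log\frac{\mu(M_+e^{-2/p})}\pi=\log\frac8{pM_+^{p-1}}+1+\log q(2)+O(1/p).
\end{equation}
Both $a$ and $e^sb'$ are nondecreasing, so $ab'\ge c\,e^{-s_1}$ on $[2,s_1]$.
Since $D'\ge0$, it follows from \eqref{D} that
\begin{equation}\label{i2}
0\le\int_2^{s_1}\frac{D'}{2ab'}\,ds\le Ce^{s_1}D(\infty)=\es.
\end{equation}
We split the remaining term of \eqref{logmu} in two. By Lemma \ref{three},
\begin{equation}\label{i3}
\int_2^{s_1}\frac{e^{-s/p}}{2a_\infty}\,ds
=\frac p{2a_\infty}\Big(e^{-2/p}-\frac{t_1}{M_+}\Big)
=\frac{p+1}2-\frac{4\pi t_1}{m_+}+O(L^2/p).
\end{equation}
By \eqref{core} and \eqref{tail2}, and since $a,q\ge1/2$ for $s\ge2$,
\begin{equation}\label{i4}
\int_2^{s_1}e^{-s/p}\,\frac{a_\infty-a}{2a\,a_\infty}\,ds
=\int_2^\infty\frac{1-q}{2q}\,ds+O(L^2/p).
\end{equation}
The last integral equals $-\log q(2)$, because $q'=(1-q)/2$. Adding
\eqref{i1}--\eqref{i4} proves the proposition.
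\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Comparing Propositions \ref{first} and \ref{second}, for $u$ and for $-u$, we
obtain
\begin{equation}\label{final}
(p-1)\log\frac{M_\pm}{\sqrt e}=-\log p+4\pi\psi_\pm+3\log2+2+O(L^2/p).
\end{equation}
As $\psi_\pm$ are bounded, subtraction gives $\log(M_+/M_-)=O(1/p)$. Since
$M_\pm\to\sqrt e$, this is \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The compactness statement is part of Lemma \ref{deficit}. By Lemma \ref{three},
applied to $u$ and to $-u$,
\begin{equation}\label{mexp}
m_\pm=\frac{8\pi M_\pm}p\Big(1-\frac3p+O\Big(\frac{L^2}{p^2}\Big)\Big).
\end{equation}
Together with Theorem \ref{main} this gives $m_-/m_+=1+O(1/p)$. Hence
$\psi_+=\Psi_1(x_p^*)+O(1/p)$ and $\psi_-=\Psi_2(x_p^*)+O(1/p)$. Insert these into
\eqref{final}, divide by $p-1$ and exponentiate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
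By the equation and \eqref{PR},
\[
J_p(u)=\frac{p-1}{2(p+1)}(E_+ +E_-)=\frac{p-1}{16\pi}(m_+^2+m_-^2)+\es.
\]
The expansion follows from \eqref{mexp} and Theorem \ref{sharp}.
\end{proof}

\end{document}
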